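\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\up}{u_{\mathrm{p}}}
\newcommand{\ua}{u_{\mathrm{a}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\title{Learning Bounded Contracts Without Learning the Instance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits a theorem of Chen, Chen, Deng, and Huang on the hidden-action principal-agent problem. If costlier actions give stochastically better outcomes, with diminishing returns, then an $\varepsilon$-optimal contract with payments at most $H$ can be learned in polynomial time from $\tilde O(m^{11}H^{10}/\varepsilon^{20})$ contract queries, where $m$ is the number of outcomes. We give a short, self-contained proof, which also lowers the bound to $\tilde O(m^2H^3/\varepsilon^6)$. The algorithm estimates neither the agent's costs nor its outcome distributions. We show that the best responses to a few multiples of one fixed contract are the only actions worth aiming for, and that aiming for one of them is a concave problem whose stochastic supergradients are given by the observed outcomes.
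\end{abstract}

\section{Introduction}

In the \emph{hidden-action} model of contract theory, an agent works on a principal's project at a private cost. The principal sees the project's random outcome, but not the action behind it, and so offers a \emph{contract} that attaches a payment to each outcome. A principal who does not know the agent must find a good contract by trying contracts and observing outcomes. This learning problem was introduced in \cite{ho} and studied for general bounded contracts in \cite{zhu}. Without assumptions on the agent, learning is slow: for each fixed number $m\ge2$ of outcomes, the best regret over $T$ rounds is $\tilde\Theta(T^{m/(m+1)})$ \cite{ai}.

Chen, Chen, Deng, and Huang \cite{chen} proved that polynomially many queries suffice under two standard assumptions, First-Order Stochastic Dominance (FOSD) and the Concavity of Distribution Function Property (CDFP). Their proof reconstructs the instance. For each outcome, it simulates a subgradient oracle for the inverse of a complementary distribution function, approximates that inverse, and bounds the error of inverting it back. The reconstruction misses the actions of very small cost. A second stage therefore solves and repairs the empirical instance repeatedly, and is analyzed through three invariants and a packing argument.

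\subsection{Our Results}

Most of that work goes into building a model of the agent, although the goal is only to find one contract. We ask:
\begin{quote}
\emph{Can the principal find a nearly optimal bounded contract without reconstructing the instance?}
\end{quote}

It can, and this gives a much shorter proof of the main theorem of \cite{chen}. Theorem~\ref{thm:contract} has the same model, assumptions, and benchmark as that theorem, and its algorithm also runs in polynomial time. The query bound falls from $\tilde O(m^{11}H^{10}/\varepsilon^{20})$ to $\tilde O(m^2H^3/\varepsilon^6)$. The only result that its proof quotes is the Hoeffding--Azuma inequality. Along the way we recover the companion theorem of \cite{chen} on action queries (Theorem~\ref{thm:action}). We do not revisit their approximation bounds for bounded contracts.

\subsubsection*{Summary of Techniques}

The first ingredient is a \emph{score} for each pair of an action and a contract. It is a small multiple of the principal's utility, minus what the agent would gain by deviating from the action. A pair with a nearly maximal score yields a nearly optimal contract (Lemma~\ref{lem:score}).

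The second ingredient, which is the main new step, is a short list of \emph{target actions}. Fix a contract $w$ that increases at least as steeply as every $H$-bounded contract. The best responses to a geometric sequence of multiples of $w$ include an action that attains a nearly maximal score (Lemma~\ref{lem:targets}), unless the smallest multiple is itself nearly optimal. We never identify these actions, but we can sample their outcomes.

The third ingredient is that, for a fixed target, the score is concave in the contract. Stochastic gradient ascent takes a simple form: raise the payment for an outcome drawn from the target, and lower it for an outcome drawn under the current contract (Lemma~\ref{lem:ascent}).

\subsection{Further Related Work}

\paragraph{Learning Optimal Contracts.}
Zuo \cite{zuo} gives a simpler algorithm than that of \cite{chen} in a continuous-effort model. It probes the agent with linear contracts, learns the cost and production functions, and then solves linear programs. Its guarantee depends on regularity parameters of the instance, and that paper's default benchmark is the best \emph{monotone} bounded contract, so it does not give the theorem of \cite{chen}. Our use of a single ray of contracts resembles Zuo's, and geometric grids of payments already appear in \cite{chen}. Bacchiocchi et al.\ \cite{bacchiocchi} need neither FOSD nor CDFP, but their bound is polynomial only for a constant number of actions.

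\paragraph{Gradient Methods for Unknown Agents.}
The idea of steering an agent to a target by using its responses as stochastic subgradients comes from Roth, Ullman, and Wu \cite{roth}, who apply it to a principal-agent problem with strongly convex costs. Ai, Simchi-Levi, and Zhong \cite{ai} run a stochastic approximation driven by observed outcomes for each point of a grid, and select among the runs. Our algorithm has the same two levels. Their grid works for general instances and has size exponential in $m$, whereas our list of targets has polynomial size. The convergence calculation in Lemma~\ref{lem:ascent} is the standard one \cite{zinkevich,nemirovski}.

\paragraph{Approximate Incentive Compatibility.}
Optimizing the contract for one action at a time goes back to Grossman and Hart \cite{grossman}. D\"utting, Roughgarden, and Talgam-Cohen \cite{dutting} repair an approximately incentive-compatible contract by giving the agent a small share of the principal's utility. The same operation is the robustification step of \cite{chen}, where it is traced to a pricing technique attributed to Nisan. Lemma~\ref{lem:score} is this known argument, written in terms of the score.

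\section{Preliminaries}

\paragraph{Notations.}
We treat distributions over outcomes as vectors, so $D\cdot h$ is the expectation of $h$ under $D$. The unit vector of outcome $\omega$ is $e_\omega$. The notation $\tilde O$ hides logarithmic factors in $m$, $H$, $1/\varepsilon$, and $1/\delta$.

\subsection{Basic Model and Bounded Contracts}

We use the model of \cite{chen}. The outcomes $0,\dots,m-1$ have known values $0\le v_0\le\dots\le v_{m-1}\le1$. Each action $a$ in a possibly infinite set $A$ has a cost $c_a\ge0$ and an outcome distribution $D_a$. There is a null action of cost $0$. A contract is a vector $p\in\mathbb R_{\ge0}^m$. The agent's best response $a^*(p)$ maximizes $D_a\cdot p-c_a$. It is assumed to exist, and ties favor the principal. The agent's and the principal's utilities are
\[
\ua(p)\coloneqq\max_{a\in A}\,\{D_a\cdot p-c_a\}~,\qquad
\up(p)\coloneqq D_{a^*(p)}\cdot(v-p)~.
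\]
The function $\ua$ is convex, as a maximum of affine functions, and the null action makes it nonnegative.

For $H\ge1$, a contract is \emph{$H$-bounded} if it lies in $[0,H]^m$. We write $\OPT_H$ for the maximum of $\up$ over these contracts, and $\OPT$ for the maximum over all contracts. Both lie in $[0,1]$.

\subsection{Query Complexity Models}

In the \emph{action query model}, there are $n$ known actions with known costs, and querying $a$ returns a fresh sample from $D_a$. In the \emph{contract query model}, the actions, costs, and distributions are all unknown, and querying any contract $p$ returns a fresh sample from $D_{a^*(p)}$. Given $0<\varepsilon<1/2$ and $0<\delta<1$, an algorithm \emph{learns the optimal $H$-bounded contract} if it outputs an $H$-bounded $p$ that satisfies $\up(p)\ge\OPT_H-\varepsilon$ with probability at least $1-\delta$.

All sampling errors are controlled by one inequality.

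\begin{lemma}[Hoeffding--Azuma \cite{hoeffding,azuma}]\label{lem:azuma}
Let $Z_1,\dots,Z_T$ be martingale differences with $|Z_t|\le B$. For every $s>0$, the probability that $\frac1T\sum_t Z_t\ge s$ is at most $\exp(-Ts^2/(2B^2))$.
\end{lemma}

\subsection{Assumptions}

Write $D\succeq D'$ if, for every $\omega$, the set $\{\omega,\dots,m-1\}$ is at least as likely under $D$ as under $D'$. By summation by parts, this implies $D\cdot h\ge D'\cdot h$ for every nondecreasing vector $h$.

\begin{assumption}[FOSD]
If $c_a\ge c_b$, then $D_a\succeq D_b$.
\end{assumption}

\begin{assumption}[CDFP]
If $c_a=\lambda c_b+(1-\lambda)c_{b'}$ with $\lambda\in[0,1]$, then $D_a\succeq\lambda D_b+(1-\lambda)D_{b'}$.
\end{assumption}

\section{Learnability of Bounded Contracts}\label{sec:learn}

\paragraph{Further Notations.}
Let $\gamma\coloneqq\varepsilon/5$. For the analysis, fix an optimal $H$-bounded contract $p^*$ and let $a^*\coloneqq a^*(p^*)$.

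\subsection{A Score for Actions and Contracts}

The \emph{robustification} of a contract $p$ is $R(p)\coloneqq(1-\gamma)p+\gamma v$. It is $H$-bounded whenever $p$ is. The \emph{score} of an action $a$ and a contract $p$ is
\[
S(a,p)\coloneqq D_a\cdot R(p)-c_a-\ua(p)~.
\]
It equals $\gamma D_a\cdot(v-p)$ minus the agent's gain from switching from $a$ to a best response to $p$. Since $\ua$ is convex, $S(a,p)$ is concave in $p$.

\begin{lemma}[Robustification]\label{lem:score}
We have $S(a^*,p^*)=\gamma\,\OPT_H$. Moreover, if $S(a,p)\ge S(a^*,p^*)-2\gamma^2$ for some action $a$, then $\up(R(p))\ge\OPT_H-3\gamma$.
\end{lemma}

\begin{proof}
The first claim holds because $a^*$ is a best response to $p^*$. For the second, let $b$ be the best response to $R(p)$. Then $D_a\cdot R(p)-c_a\le D_b\cdot R(p)-c_b$, while $\ua(p)\ge D_b\cdot p-c_b$. Hence
\[
\gamma(\OPT_H-2\gamma)\le S(a,p)\le D_b\cdot\big(R(p)-p\big)=\gamma\,D_b\cdot(v-p)~.
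\]
It follows that $\up(R(p))=(1-\gamma)\,D_b\cdot(v-p)\ge(1-\gamma)(\OPT_H-2\gamma)\ge\OPT_H-3\gamma$.
\end{proof}

\subsection{Action Query Model}

With action queries, we can estimate the score directly. This warm-up needs neither assumption and is not used later.

\begin{theorem}[\cite{chen}]\label{thm:action}
The optimal $H$-bounded contract can be learned in polynomial time from $O\big(nH^2(m+\log(n/\delta))/\varepsilon^4\big)$ action queries.
\end{theorem}

\begin{proof}
Let $\tilde D_a$ be the empirical distribution of $\lceil8H^2\gamma^{-4}\ln(2^{m+1}n/\delta)\rceil$ samples from $D_a$. By Lemma~\ref{lem:azuma} and a union bound, with probability at least $1-\delta$ we have $|(\tilde D_a-D_a)\cdot q|\le\gamma^2/2$ for all $a$ and all $q\in\{0,H\}^m$, and hence for all $q\in[0,H]^m$. The score $\tilde S$ computed from the $\tilde D_a$ is then within $\gamma^2$ of $S$ on $A\times[0,H]^m$. A maximizer $(a,p)$ of $\tilde S$ on this set therefore meets the condition of Lemma~\ref{lem:score}, and we return $R(p)$. Each $\tilde S(a,\cdot)$ is a minimum of $n$ affine functions, so $n$ linear programs find the maximizer.
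\end{proof}

\subsection{Contract Query Model}

We now turn to the main theorem.

\begin{theorem}\label{thm:contract}
Under FOSD and CDFP, the optimal $H$-bounded contract can be learned in polynomial time from
\[
O\left(\frac{mH^3\big(m+\log(H/\delta)\big)}{\varepsilon^6}\,\log\frac{mH}{\varepsilon}\right)
=\tilde O\left(\frac{m^2H^3}{\varepsilon^6}\right)
\]
contract queries.
\end{theorem}

As in \cite{chen}, a bound for general contracts follows. Its proof is in Appendix~\ref{app:general}.

\begin{corollary}\label{cor:general}
Suppose in addition that every nonzero entry of every $D_a$ is at least a known $\eta>0$. Then $\tilde O(m^2/(\eta^3\varepsilon^6))$ contract queries and polynomial time suffice to find, with probability at least $1-\delta$, a contract $p$ with $\up(p)\ge\OPT-\varepsilon$.
\end{corollary}

\paragraph{Algorithm Outline.}
Define
\[
w\coloneqq\big(0,H,2H,\dots,(m-1)H\big)~,\qquad
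\theta\coloneqq\frac{\gamma^2}{mH}~,\qquad
r_i\coloneqq(1+\theta)^{-i}~,
\]
and let $K$ be the least integer with $r_K\le\gamma/(mH)$. The \emph{target actions} are $b_i\coloneqq a^*(r_iw)$ for $0\le i\le K$. The algorithm, shown in Figure~\ref{fig:algorithm}, maximizes $S(b_i,\cdot)$ for each $i$ and then tests the resulting contracts. Its parameters are
\[
\alpha\coloneqq\frac{\gamma^2}{4}~,\qquad
T\coloneqq\left\lceil\frac{128H^2}{\gamma^4}\Big(m+\ln\frac2\delta\Big)\right\rceil~,\qquad
N\coloneqq\left\lceil\frac{8H^2}{\gamma^2}\ln\frac{4(K+2)}{\delta}\right\rceil~.
\]

\begin{figure}[ht]
\begin{mdframed}
\emph{Step I: Ascent.} For each $i=0,\dots,K$:
\begin{enumerate}
\item Start from the contract $p^1=0$.
\item For $t=1,\dots,T$, query $r_iw$ to get an outcome $\omega$, and query $p^t$ to get an outcome $\omega'$. Let
\[
g^t=(1-\gamma)e_\omega-e_{\omega'}~,
\]
and obtain $p^{t+1}$ by clipping each coordinate of $p^t+\alpha g^t$ to $[0,H]$.
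\item Let $\bar p^{\,i}=\frac1T\sum_{t=1}^Tp^t$.
\end{enumerate}
\emph{Step II: Selection.} Query each of the $K+2$ candidates $R(\bar p^{\,0}),\dots,R(\bar p^{\,K})$ and $r_Kw$ a further $N$ times. Return the one with the highest average realized utility for the principal.
\end{mdframed}
\caption{The algorithm for contract queries.}
\label{fig:algorithm}
\end{figure}

\subsubsection{Analysis of the Target Actions}

Under any $H$-bounded contract, the agent loses little by replacing an action with a suitable target, unless the action is very cheap.

\begin{lemma}[Target Actions]\label{lem:targets}
For every $q\in[0,H]^m$ and every action $a$ with $c_a\ge c_{b_K}$, there is a target $b\in\{b_0,\dots,b_K\}$ such that
\[
D_b\cdot q-c_b\ge D_a\cdot q-c_a-\gamma^2~.
\]
\end{lemma}

\begin{proof}
The vector $w-q$ is nondecreasing, so
\begin{equation}\label{eq:steep}
(D_a-D)\cdot q\le(D_a-D)\cdot w\qquad\text{whenever }D_a\succeq D~.
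\end{equation}
Since $b_j$ is a best response to $r_jw$, we also have
\begin{equation}\label{eq:ic}
(D_a-D_{b_j})\cdot w\le\frac{c_a-c_{b_j}}{r_j}\qquad\text{for all }0\le j\le K~.
\end{equation}

Let $i$ be the least index with $c_{b_i}\le c_a$. If $i=0$, then $D_a\succeq D_{b_0}$ by FOSD. As $r_0=1$, \eqref{eq:steep} and \eqref{eq:ic} give $(D_a-D_{b_0})\cdot q\le c_a-c_{b_0}$, so $b=b_0$ works.

Otherwise $c_{b_i}\le c_a<c_{b_{i-1}}$. Write $c_a=\lambda c_{b_i}+(1-\lambda)c_{b_{i-1}}$ with $\lambda\in[0,1]$, and let
\[
D\coloneqq\lambda D_{b_i}+(1-\lambda)D_{b_{i-1}}~,\qquad
d\coloneqq\lambda(c_a-c_{b_i})=(1-\lambda)(c_{b_{i-1}}-c_a)~.
\]
We have $d\le c_{b_{i-1}}\le r_{i-1}mH$, where the second inequality holds because $\ua(r_{i-1}w)\ge0$. By CDFP, $D_a\succeq D$. Thus \eqref{eq:steep} and \eqref{eq:ic} give
\[
(D_a-D)\cdot q\le(D_a-D)\cdot w\le\frac d{r_i}-\frac d{r_{i-1}}=\frac{\theta d}{r_{i-1}}\le\theta mH=\gamma^2~.
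\]
So $D\cdot q-c_a\ge D_a\cdot q-c_a-\gamma^2$. The left side is a weighted average of $D_b\cdot q-c_b$ over $b\in\{b_i,b_{i-1}\}$, and hence one of these two targets works.
\end{proof}

\subsubsection{Analysis of the Ascent Step}

\begin{lemma}[Ascent]\label{lem:ascent}
For each fixed $i$, with probability at least $1-\delta/2$,
\[
S(b_i,\bar p^{\,i})\ge S(b_i,p^*)-\gamma^2~.
\]
\end{lemma}

\begin{proof}
Conditioned on the earlier rounds, $g^t$ has mean $\mu^t\coloneqq(1-\gamma)D_{b_i}-D_{a^*(p^t)}$. The agent may answer $p^*$ with $a^*(p^t)$, so $\ua(p^*)\ge\ua(p^t)+D_{a^*(p^t)}\cdot(p^*-p^t)$. Therefore
\begin{equation}\label{eq:gradient}
S(b_i,p^*)-S(b_i,p^t)\le\mu^t\cdot(p^*-p^t)=g^t\cdot(p^*-p^t)+Z_t~,
\end{equation}
where the $Z_t\coloneqq(\mu^t-g^t)\cdot(p^*-p^t)$ are martingale differences with $|Z_t|\le4H$. By Lemma~\ref{lem:azuma}, their average is at most $\gamma^2/2$, except with probability $\exp(-T\gamma^4/(128H^2))\le\delta/2$.

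Clipping does not increase the distance to $p^*\in[0,H]^m$, and $\|g^t\|_2^2\le2$. Hence
\[
\|p^{t+1}-p^*\|_2^2\le\|p^t-p^*\|_2^2-2\alpha\,g^t\cdot(p^*-p^t)+2\alpha^2~.
\]
Summing over $t$ and using $\|p^1-p^*\|_2^2\le mH^2$, we get
\[
\frac1T\sum_{t=1}^Tg^t\cdot(p^*-p^t)\le\frac{mH^2}{2\alpha T}+\alpha\le\frac{\gamma^2}2~.
\]
Now average \eqref{eq:gradient} over $t$, and note that $S(b_i,\bar p^{\,i})\ge\frac1T\sum_tS(b_i,p^t)$ by concavity.
\end{proof}

\subsubsection{Discussion}

\paragraph{Actions of Small Cost.}
These actions are the reason for the second stage in \cite{chen}, and they matter in two ways. The principal may want to induce one, and in that case the candidate $r_Kw$ is good enough. The agent may also deviate to one. The score already accounts for this, because it contains the agent's true utility $\ua$, a maximum over all of $A$.

\paragraph{Size of the Queried Payments.}
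The output is $H$-bounded, but the queries $r_iw$ pay up to $(m-1)H$. The model permits this, and the queries in \cite{chen} pay up to order $m^2H^2/\varepsilon^4$.

\subsubsection{Proof of Theorem~\ref{thm:contract}}

\paragraph{Query Complexity.}
The algorithm makes $2(K+1)T+(K+2)N$ queries. Here $K=O(mH\varepsilon^{-2}\log(mH/\varepsilon))$, and both $T$ and $N$ are $O(H^2\varepsilon^{-4}(m+\log(H/\delta)))$. This gives the stated bound.

\paragraph{Computational Complexity.}
The algorithm performs $O(m)$ arithmetic operations per query. For rational inputs, all numbers involved have polynomial bit length.

\paragraph{Approximation Guarantee.}
The contract $r_Kw$ never pays more than $\gamma$, so all candidates are $H$-bounded. We claim that, with probability at least $1-\delta/2$, some candidate gives the principal at least $\OPT_H-3\gamma$. If $c_{a^*}<c_{b_K}$, then by FOSD,
\[
\up(r_Kw)\ge D_{b_K}\cdot v-\gamma\ge D_{a^*}\cdot v-\gamma\ge\OPT_H-\gamma~.
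\]
Otherwise, apply Lemma~\ref{lem:targets} with $a=a^*$ and $q=R(p^*)$, and subtract $\ua(p^*)$ from both sides. This gives an index $i$, which does not depend on the samples, with $S(b_i,p^*)\ge S(a^*,p^*)-\gamma^2$. By Lemma~\ref{lem:ascent}, with probability at least $1-\delta/2$,
\[
S(b_i,\bar p^{\,i})\ge S(a^*,p^*)-2\gamma^2~.
\]
Lemma~\ref{lem:score} then gives $\up(R(\bar p^{\,i}))\ge\OPT_H-3\gamma$, proving the claim.

Finally, condition on the candidates. Each realized utility in Step II lies in $[-H,1]$, and so is within $2H$ of its mean. By Lemma~\ref{lem:azuma} and a union bound, with probability at least $1-\delta/2$ all $K+2$ averages are within $\gamma$ of their means. Thus, with probability at least $1-\delta$, the returned contract gives the principal at least $\OPT_H-5\gamma=\OPT_H-\varepsilon$. \qed

\appendix

\section{Missing Proof from Section~\ref{sec:learn}}\label{app:general}

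\begin{proof}[Proof of Corollary~\ref{cor:general}]
It suffices to show that $\OPT=\OPT_{1/\eta}$, an observation of \cite{chen}, and to apply Theorem~\ref{thm:contract} with $H=1/\eta$. Let $p$ be an optimal contract and let $a=a^*(p)$. Set to zero the payments for the outcomes that $a$ never produces. The expected payment for $a$ is unchanged, and no other action's expected payment rises. So $a$ remains a best response, and the contract remains optimal because ties favor the principal. Since $\OPT\ge0$, each remaining payment satisfies $\eta p_\omega\le D_a\cdot p\le D_a\cdot v\le1$.
\end{proof}

\end{document}
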